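\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\newterm}{\textsf}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\D}{\op{D}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\HH}{\op{HH}}
\newcommand{\Gl}{\op{Gl}}
\newcommand{\Ind}{\op{Ind}}
\newcommand{\Res}{\op{Res}}
\newcommand{\Perf}{\op{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
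\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\numberwithin{equation}{section}

\title[Fano Orbifold Hosts]{Fano Orbifold Hosts for Product-Quotient Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a motivic criterion for a derived category over $\overline{\Q}$ to embed in the derived category of a Fano orbifold: it suffices that its integral noncommutative motive be a summand of a sum of motives of finite quotient stacks of products of curves. The main step is a gluing theorem, valid for arbitrary gluing functors, which rests on Belyi's theorem. We obtain Fano orbifold hosts for all rational threefolds, all threefolds birational to finite quotients of abelian threefolds, and all generalized Kummer varieties over $\overline{\Q}$.
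\end{abstract}

\maketitle

\section{Introduction}

The derived category of a Fano variety always decomposes, and its components are often derived categories of varieties that are far from Fano. Bondal's \newterm{Fano visitor problem} (see \cite{BBF}) asks whether every smooth projective variety appears in this way. The answer is yes for complete intersections in projective space \cite{KKLL}, for curves \cite{Nar,FK} and their symmetric powers \cite{LM}, and for many K3 surfaces \cite{Ara}. Favero, Kaplan and Kelly \cite{FKK} study complete intersections in Fano GIT quotients, and interpret the host as the anti-Kuznetsov category of a gauged linear sigma model.

Kiem and Lee \cite{KL} posed the problem for orbifolds: which varieties, and more generally which triangulated categories, embed in the derived category of a Fano orbifold? They found orbifold hosts for weighted complete intersections, Jacobians, and several families of surfaces, among them some Kummer and product-quotient surfaces. We use a restrictive form of their notion. A \newterm{Fano orbifold host} of a category $\cA$ is a stack $[Y/H]$ with a fully faithful functor $\cA\to\D^b([Y/H])$, where $Y$ is a smooth Fano variety and $H$ is a finite group acting freely outside a subset of codimension at least two.

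In the results above, the host is built from a special presentation of the visitor, as a zero locus or as a locus in a moduli space. In this paper, we show that a condition on the motive alone can suffice. A \newterm{product-quotient stack} is a stack $[C_1\times\dots\times C_n/H]$, where the $C_i$ are smooth projective curves, $n\ge0$, and $H$ is a finite group acting on $\bigsqcup C_i$, not necessarily faithfully. We say that a smooth proper category $\cA$ has a \newterm{product-quotient motive} if its integral noncommutative motive is a summand of a finite sum of motives of such stacks. This is a single identity for the class of the diagonal in a Grothendieck group (Definition~\ref{def: dominated}).

\begin{theorem}[=Theorem~\ref{thm: main}]\label{thm: intro main}
Every smooth proper category over $\overline\Q$ with a product-quotient motive has a Fano orbifold host.
\end{theorem}

Motives do not see how the components of a semiorthogonal decomposition are glued. The theorem therefore applies to projectivizations of arbitrary vector bundles and to blow-ups along centers in arbitrary position, with no positivity or genericity assumption.

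\begin{theorem}[=Corollary~\ref{cor: examples}]
The following smooth projective varieties and stacks over $\overline\Q$ have product-quotient motives, and hence Fano orbifold hosts:
\begin{enumerate}
\item the stacks $[A/H]$, for any action of a finite group $H$ on an abelian variety $A$;
\item all varieties of dimension at most three that are birational to a finite quotient of a projective space or of an abelian variety, or to the coarse space of a product-quotient stack;
\item generalized Kummer varieties, and Hilbert schemes of points on the surfaces in \textup{(2)}.
\end{enumerate}
The varieties with product-quotient motives are closed under products, projective bundles, and blowing up one of them along another.
\end{theorem}

In particular, every rational threefold defined over a number field has a Fano orbifold host. We do not settle Bondal's problem or its orbifold version. Our hosts are orbifolds, and we use both the ground field and the hypothesis on the motive.

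The proof runs through a class of \newterm{standard categories}. These are categories of equivariant diagrams of sheaves, indexed by a finite poset, on a product of Galois covers of $\PP^1$ branched at three points (Definition~\ref{def: standard}). Each has a Fano orbifold host, made from Thaddeus's spaces of stable pairs and copies of a del Pezzo surface. The central result is the following.

\begin{theorem}[=Theorem~\ref{thm: gluing}]
If each component of a semiorthogonal decomposition of a smooth proper category $\cA$ embeds in a standard category, then so does $\cA$.
\end{theorem}

The model for this statement is Orlov's theorem that admissible subcategories of smooth projective varieties are closed under gluing \cite{Orl}. His construction encodes the gluing functor in the ambient variety and does not preserve the Fano condition. We encode it in an exceptional object instead. Semiorthogonal decompositions deform with the ambient variety \cite{BOR}, while a given correspondence between curves usually does not. So the host has to hold the curves rigid, and this is the role of Belyi's theorem and of the finite group.

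\section{Gluings and Motivic Summands}

In this section, we reduce the motivic statement to a statement about gluing.

Throughout, $k=\overline\Q$. A \newterm{category} is a smooth, proper, idempotent complete, pretriangulated dg category over $k$ unless we say otherwise, and functors are quasi-functors. We write $\Hom$ for morphism complexes, $\Ext^*$ for their cohomology, and $\D(X)$ for $\D^b(\op{coh}X)$. Fiber products of complexes are homotopy fiber products.

A functor $F:\cA\to\cB$ is the same as an object of $\cA^\opp\otimes\cB$, its \newterm{kernel} \cite{Toe}. It has left and right adjoints $F^L$ and $F^R$. We call $F$ an \newterm{embedding} if it is fully faithful, and a \newterm{localization} if $F^R$ (equivalently $F^L$) is. Both properties are stable under composition and tensor product. We write $\ev:\cA\otimes\cA^\opp\to\D(k)$ for the evaluation functor.

If a finite group $\Gamma$ acts on $\cA$, then $\cA^\Gamma$ is the category of equivariant objects. Its morphism complexes are the invariants of those of $\cA$. Hence equivariant embeddings and localizations induce embeddings and localizations of equivariant categories.

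The \newterm{gluing} $\Gl(\varphi)$ along a functor $\varphi:\cA\to\cB$ has objects $(a,b,u:\varphi a\to b)$ and morphisms
\begin{equation}\label{eq: hom}
\Hom((a,b,u),(a',b',u'))=\Hom(a,a')\times_{\Hom(\varphi a,b')}\Hom(b,b').
\end{equation}
It depends only on the bimodule $\Hom(\varphi-,-)$, and every bimodule with finite-dimensional cohomology has this form. Every category with a two-term semiorthogonal decomposition is a gluing \cite{KuL,Orl}. Write $\D([1])$ for $\Gl(\id_{\D(k)})$.

\begin{lemma}\label{lem: comma}
Let $i:\cA\to\cT$ and $j:\cB\to\cT$ be embeddings with an isomorphism of bimodules $\Hom(ia,jb)\cong\Hom(\varphi a,b)$. Then $\Gl(\varphi)$ embeds in $\cT\otimes\D([1])$, equivariantly if the data are equivariant.
\end{lemma}

\begin{proof}
We have $\cT\otimes\D([1])=\Gl(\id_\cT)$. The functor $(a,b,u)\mapsto(ia,jb,u)$ is fully faithful by \eqref{eq: hom}.
\end{proof}

\begin{definition}\label{def: dominated}
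A category $\cA$ is \newterm{dominated} by a class of categories if there are members $\cB_1,\dots,\cB_m$ of the class and functors $\Phi_s:\cA\to\cB_s$ and $\Psi_s:\cB_s\to\cA$ with
\[
[\id_\cA]=\sum_s[\Psi_s\Phi_s]\quad\text{in }K_0(\cA^\opp\otimes\cA).
\]
It has a \newterm{product-quotient motive} if it is dominated by the derived categories of product-quotient stacks.
\end{definition}

\begin{proposition}\label{prop: summand}
Let $\fS$ be a class of categories that contains $\D(k)$, is closed under gluing, and contains every category that embeds in one of its members. Then $\fS$ contains every category $\cA$ that it dominates.
\end{proposition}

\begin{proof}
Consider the endofunctors of $\cA$ that factor through a member of $\fS$. They form a triangulated subcategory, since the cone of a map $\Psi_1\Phi_1\to\Psi_2\Phi_2$ factors through the gluing along the bimodule $\Hom(\Psi_1-,\Psi_2-)$. This subcategory contains the kernels $x\boxtimes y$, so it is dense. By Thomason's theorem \cite{Tho}, an object lies in a dense triangulated subcategory as soon as its class comes from the Grothendieck group of that subcategory. Hence $\id_\cA\cong\Psi\Phi$ for some $\Phi:\cA\to\cD$ and $\Psi:\cD\to\cA$ with $\cD\in\fS$.

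Glue $\cD$ to itself along the bimodule
\[
B(x,y)=\Hom(x,\Phi\Psi y)\times_{\Hom(\Psi x,\Psi y)}\Hom(\Phi\Psi x,y),
\]
where both maps are given by $\Psi$. The rule $a\mapsto(\Phi a,\Phi a,(\id,\id))$ defines a functor from $\cA$ to this gluing. For $a,b\in\cA$, put $V=\Hom(a,b)$ and write $\Hom(\Phi a,\Phi b)=V\oplus K$, where $K$ is the fiber of $\Psi$. Then $B(\Phi a,\Phi b)=V\oplus K\oplus K$. The two maps in \eqref{eq: hom} are $s\mapsto(s,\Phi\Psi s)$ and $t\mapsto(\Phi\Psi t,t)$, which are the two inclusions of $V\oplus K$. Their fiber product is $V$, so the functor is an embedding.
\end{proof}

\section{Exceptional Objects over Finite Posets}

In this section, we lift objects to larger categories while prescribing their endomorphisms. Fix a finite group $\Gamma$.

For a finite poset $P$, let $\D(P)$ be the bounded derived category of covariant diagrams of finite-dimensional vector spaces on $P$. Then $\D(P\times Q)=\D(P)\otimes\D(Q)$ and $\D(P)^\opp=\D(P^\opp)$, and $\HH^*(\D(P))$ is the cohomology of the nerve of $P$ \cite{GS}. Left Kan extension along the inclusion of a full subposet is an embedding. In particular, if $\Gamma$ acts on $P$, then $\D(P)$ embeds equivariantly in $\D(2^P)$, where $2^P$ is the Boolean lattice of subsets of $P$.

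\begin{definition}
A \newterm{$\Gamma$-block} is a category $\cB$ with a $\Gamma$-action such that $\HH^*(\cB)=k$ and $\cB$ embeds equivariantly in $\D(2^I)$ for some finite $\Gamma$-set $I$. When $\Gamma$ is trivial, we say \newterm{block}.

An equivariant functor $F:\cB_0\to\cB$ between $\Gamma$-blocks is \newterm{realizable} if $F\cong(\id\otimes\lambda)\widetilde F$ for some $\Gamma$-block $\cB'$, equivariant embedding $\widetilde F:\cB_0\to\cB\otimes\cB'$, and equivariant localization $\lambda:\cB'\to\D(k)$. An object of $\cB^\Gamma$ is realizable if the corresponding functor $\D(k)\to\cB$ is.
\end{definition}

Tensor products and opposites of $\Gamma$-blocks are $\Gamma$-blocks. So is $\D(P)$ when $P$ has a greatest or a least element. For $\lambda$ as above, the object $e=\lambda^R(k)$ is exceptional and $-\boxtimes e$ is right adjoint to $\id\otimes\lambda$.

\begin{lemma}\label{lem: calculus}
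Composites and tensor products of realizable functors are realizable. An equivariant functor between $\Gamma$-blocks is realizable if it is an embedding, is a localization, or has a realizable kernel.
\end{lemma}

\begin{proof}
The first assertion is immediate, and so are the cases of an embedding and of a localization onto $\D(k)$. The functor $\ev$ of a block is such a localization, because $\End(\ev)=\End(\id)=k$. A functor with kernel $M$ is the composite of $-\boxtimes M$ and $\ev\otimes\id$, so it is realizable if $M$ is. Finally, a localization $F$ between blocks has $\End(F)=\Hom(FF^R,\id)=k$. Its kernel is thus exceptional, hence realizable.
\end{proof}

\begin{definition}
An object of $\cA^\Gamma$ is \newterm{free} if it lies in the triangulated subcategory generated, without taking summands, by the induced objects $\Ind x=\bigoplus_{\gamma\in\Gamma}\gamma x$ for $x\in\cA$.
\end{definition}

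Equivariant functors preserve free objects, and every object is free when $\Gamma$ is trivial. For $x\in P$, let $F_x\in\D(P)^\Gamma$ be induced from the projective diagram generated at $x$. The free objects of $\D(P)^\Gamma$ are the bounded complexes of finite sums of the $F_x$.

All of these notions make sense over any subfield $k_0\subseteq k$. A \newterm{finite cell algebra} is a dg algebra that is freely generated by finitely many ordered elements, the differential of each involving only earlier ones. It need not be proper. The compactification in the next proof follows Efimov \cite{Efi}.

\begin{lemma}\label{lem: cell}
Let $\Lambda$ be a finite cell algebra over $k_0$ with a homomorphism $\Lambda\to k$. Let $\cM\in\D(P)^\Gamma\otimes\Perf\Lambda$ be an object over $k_0$ in the triangulated subcategory generated by the $F_x\boxtimes\Lambda$. Then there are a category $\cE$ over $k_0$ with a full exceptional collection and trivial $\Gamma$-action, an equivariant functor $F:\cE\to\D(P)$ over $k_0$ with free kernel, and an object $p\in\cE\otimes_{k_0}k$ such that
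\[
F(p)\cong\cM\otimes_\Lambda k,\qquad\End(p)\cong\End_{\Lambda\otimes k}(k),
\]
compatibly with the actions of these endomorphisms on $F(p)$.
\end{lemma}

\begin{proof}
We first construct a category $\cE'$ with a full exceptional collection and a functor $\pi:\cE'\to\Perf\Lambda$ that is a Verdier quotient up to summands, with $\pi(a)\cong\Lambda$ for some $a$. Suppose that this is done for $\Lambda$, and adjoin a generator $t$ with $dt=z$. Represent $z$ by a roof $a\leftarrow a_1\to a[n]$. Freely adjoin to $\cE'$ two objects $b,c$, closed arrows $b\to a_1$ and $a\to c$, and an arrow from $b$ to $c$ whose differential is the composite $b\to a_1\to a[n]\to c[n]$. The exceptional collection extends by $b$ at one end and $c$ at the other. Killing $\ker\pi$ and inverting the two closed arrows gives $\Lambda\langle t\rangle$. This completes the induction.

The functor $\id\otimes\pi$ on $\D(P)^\Gamma\otimes\cE'$ is again a Verdier quotient up to summands. A map between the images of two free objects $U,V$ is a roof $U\leftarrow W\to V$ for which the cone $N$ of $W\to U$ is killed. Replacing $W$ by $W\oplus N$ gives it the class of $U$, so it becomes free by Thomason's theorem. Thus the images of free objects are closed under cones, and $\cM$ is the image of a free object. Take this object as the kernel of $F$, with $\cE=\cE'^\opp$.

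Let $p$ be the object corresponding to the functor $\pi(-)\otimes_\Lambda k$ on $\cE'\otimes k$. Precomposition with a Verdier quotient is fully faithful, which gives the formula for $\End(p)$.
\end{proof}

\begin{proposition}\label{prop: free}
\begin{enumerate}
\item If $\cB$ is a $\Gamma$-block, then every free object of $\cB^\Gamma$ is realizable.
\item Suppose that $\Gamma$ acts on a category $\cE$ with a full exceptional collection of equivariant objects $v_1,\dots,v_n$, and that $\Hom(v_i,v_j)\in\D(k)^\Gamma$ is free for $i<j$. Then $\cE$ embeds equivariantly in some $\D(2^I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that (1) implies (2), over any subfield. By induction, there is an embedding $i$ of $\langle v_2,\dots,v_n\rangle$ in a $\Gamma$-block $\cB$. The restriction of $\Hom(v_1,-)$ to this subcategory is corepresented by an object $M$. It is free, being an iterated extension of the objects of the dual collection tensored with the $\Hom(v_1,v_j)^\vee$. Realize $iM$ by an exceptional object $E\in\cB\otimes\cB'$. Then $\Hom(E,ix\boxtimes e)=\Hom(M,x)$, and Lemma~\ref{lem: comma} applies.

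For (1), we may assume that $\cB=\D(P)$ with $P=2^I$, because the left adjoint of an embedding is a localization. Let $M$ be a bounded complex of sums of the $F_x$.

\emph{Rational coefficients.} Suppose that $M$ is defined over $\Q$, and work over $\Q$. After a shift, its terms lie in homological degrees between $a$ and $2a-2$ for some $a\ge3$. Consider finite simplicial complexes $X$ with a $\Gamma$-action, a fixed base vertex, and an equivariant monotone labeling $\ell$ of the simplices by $P$ that sends the base vertex to $\emptyset$. Let $X(y)$ be the subcomplex of simplices with label at most $y$. We claim that $M$ is the diagram of reduced chains $y\mapsto\widetilde C_*(X(y))$ for such an $X$, with every $X(y)$ being $(a-1)$-connected.

Indeed, $M$ is built from zero by cones of maps $F_x[j]\to M'$ with $a-1\le j\le2a-3$. If $M'$ comes from $X'$, such a map is a class in $\widetilde H_j(X'(x),\Q)$. By the rational Hurewicz theorem, a nonzero multiple of this class is represented by a simplicial map from a sphere. Passing to the multiple does not change the cone. Attach the simplicial mapping cone and its translates by all $\gamma\in\Gamma$, labeling the new simplices by $\gamma x$. This proves the claim.

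Let $Q$ be the poset of simplices of $X$, and let a superscript $+$ denote the addition of a greatest element. Define $f:Q^+\to(P\times[1])^+$ by sending the base vertex to $(\emptyset,0)$, any other simplex $\sigma$ to $(\ell(\sigma),1)$, and the top to the top. The left Kan extension $f_!$ of the constant diagram has value $\Q$ at $(y,0)$ and value $C_*(X(y))$ at $(y,1)$. So $M$ is obtained from the constant diagram, which is exceptional, by four operations:
\begin{itemize}
\item left Kan extension along the graph $Q^+\to Q^+\times(P\times[1])^+$;
\item left Kan extension along the projection to $(P\times[1])^+$;
\item restriction to $P\times[1]$;
\item the cone functor $\D(P\times[1])\to\D(P)$.
\end{itemize}
The first is an embedding and the others are localizations, all between $\Gamma$-blocks. By Lemma~\ref{lem: calculus}, $M$ is realizable. Hence (1) and (2) hold over $\Q$.

\emph{Algebraic coefficients.} In general, $M$ has a model $M_K$ over a number field $K=\Q(\alpha)$. Let $h$ be the minimal polynomial of $\alpha$, and put
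\[
\Lambda=\Q\langle x,t\rangle,\qquad\deg x=0,\quad\deg t=-1,\quad dt=h(x).
\]
The map $\Lambda\to H^0(\Lambda)=K$ has a section in the homotopy category of dg algebras. Indeed, the obstructions to lifting along the Postnikov tower lie in the groups $\HH^{n+2}(K,H^{-n}(\Lambda))$ for $n\ge1$, which vanish because $K/\Q$ is separable.

Apply Lemma~\ref{lem: cell} to $\cM=M_K\otimes_K\Lambda$ and the map $\Lambda\to K\subset k$. Then $F(p)\cong M$. Moreover, $\End(p)$ is computed by the complex $k\xrightarrow{0}k\xrightarrow{h'(\alpha)}k$, so $p$ is exceptional. By (2) over $\Q$, there is an embedding $i:\cE\to\D(2^{I'})$ over $\Q$. The functor $Fi^L$ has a free kernel defined over $\Q$, so it is realizable. It sends the exceptional object $ip$ to $M$. Hence $M$ is realizable.
\end{proof}

We can also keep a chosen part of the higher self-extensions of an object.

\begin{proposition}\label{prop: prescribe}
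Let $\cB$ be a $\Gamma$-block, let $N\in\cB^\Gamma$ be free, and let $d\ge2$. Let $J$ be a graded subspace with
\[
\Ext^{\ge2d}(N,N)\subseteq J\subseteq\Ext^{\ge d}(N,N).
\]
Then there are a $\Gamma$-block $\cB'$, an equivariant localization $\lambda:\cB'\to\D(k)$, and an object $\widetilde N\in(\cB\otimes\cB')^\Gamma$ with $(\id\otimes\lambda)\widetilde N\cong N$ and $\Ext^*(\widetilde N,\widetilde N)=k\cdot\id\oplus\widetilde J$, where $\widetilde J$ maps isomorphically onto $J$. All $\Ext$ groups are taken in the equivariant categories.
\end{proposition}

\begin{proof}
Embed $\cB$ in some $\D(P)$ and represent $N$ by a bounded complex of sums of the $F_x$. In a minimal $A_\infty$-model of $\End(N)$, the product $m_r$ sends $J^{\otimes r}$ to degrees at least $rd+2-r\ge2d$. So $J$ is a non-unital $A_\infty$-subalgebra.

Let $\Lambda$ be the graded dual of its bar construction. This is the tensor algebra on $J[1]^\vee$. Its generators have negative degree and its differential has no linear term. Thus $\Lambda$ is a finite cell algebra, and $\Ext^*_\Lambda(k,k)=k\oplus J$.

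The $A_\infty$-morphism $J\to\End(N)$ is a Maurer--Cartan element $\delta\in\End(N)\otimes\Lambda^{<0}$. Let $\cM$ be $N\otimes\Lambda$ with its differential twisted by $\delta$. Since $\delta$ raises the degree in $N$, the stupid filtration of $N$ builds $\cM$ from shifts of the $F_x\boxtimes\Lambda$. We have $\cM\otimes_\Lambda k=N$, and $J\subset\Ext^*_\Lambda(k,k)$ acts on it through the linear part of $\delta$, that is, by the inclusion of $J$.

Take $\cE$, $F$ and $p$ from Lemma~\ref{lem: cell}, and an embedding $i$ of $\cE$ in a block $\cB_0$ with trivial action. The composite of $Fi^L$ with the projection $\D(P)\to\cB$ has free kernel. By Proposition~\ref{prop: free} and Lemma~\ref{lem: calculus}, it is realized by an embedding $\widetilde F:\cB_0\to\cB\otimes\cB'$. Put $\widetilde N=\widetilde F(ip)$.
\end{proof}

\section{Gluing Products of Belyi Curves}

In this section, we prove the gluing theorem. We first glue a standard category to a block along a functor that is close to a localization. Tensor products of three such gluings then contain all the others.

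A \newterm{Belyi curve} is a Galois cover $C\to\PP^1$ of genus at least two, branched only over $0,1,\infty$. It is then branched over all three points.

\begin{definition}\label{def: standard}
Let $C_1,\dots,C_n$ be Belyi curves and put $Z=\prod C_i$. Let $H$ be a finite group acting on $\bigsqcup C_i$ over $\PP^1$ and on a finite set $I$. We call
\[
(\D(Z)\otimes\D(2^I))^H
\]
a \newterm{standard category}. We write $\fS$ for the class of categories that embed in a standard category.
\end{definition}

Standard categories are closed under tensor products and opposites. The class $\fS$ contains $(\D(Z)\otimes\cB)^H$ for every $H$-block $\cB$.

\begin{lemma}\label{lem: rigid}
In this notation, let $G=\prod\op{Gal}(C_i/\PP^1)$. Then $\D([Z/G])$ is an $H$-block.
\end{lemma}

\begin{proof}
The stack $[Z/G]$ is a product of orbifold lines, and $H$ acts by permuting identical factors. Each factor has a full exceptional collection \cite{GL}, so its category embeds in some $\D(2^{I'})$ by Proposition~\ref{prop: free}(2). Using the same embedding for identical factors gives an equivariant embedding of the product.

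For a finite group $G$ acting on a category $\cC$, we have \cite[Theorem 4.4]{Per}
\begin{equation}\label{eq: HH}
\HH^*(\cC^G)=\Big(\bigoplus_{g\in G}\Ext^*(g,\id_\cC)\Big)^G.
\end{equation}
By the K\"unneth formula, it suffices to compute this for one Belyi curve $C$. The term $g=1$ contributes $H^*(\cO_C)^G\oplus H^{*-1}(T_C)^G$. This is $k$, since the invariant direct images of $\cO_C$ and $T_C$ are $\cO_{\PP^1}$ and $T_{\PP^1}(-3)=\cO_{\PP^1}(-1)$. For $g\ne1$, the graph of $g$ is transverse to the diagonal. The corresponding term is the sum of the tangent lines at the fixed points of $g$, placed in degree one. The element $g$ acts nontrivially on each line, so there are no invariants.
\end{proof}

\begin{definition}
A sequence of functors $q_n:\cB_n\to\cD$ is \newterm{approximating} if, for all $x,y\in\cD$, the top cohomological degree of the cone of
\[
\Hom(q_n^Lx,q_n^Ry)=\Hom(x,q_nq_n^Ry)\longrightarrow\Hom(x,y)
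\]
tends to $-\infty$.
\end{definition}

It suffices to check this when $x=y$ is a generator. Hence tensor products and opposites of approximating sequences are approximating. For the same reason, if $(q_n)$ is approximating and $(r_{n,m})_m$ is an approximating sequence for each $\cB_n$, then $(q_nr_{n,m(n)})$ is approximating when the $m(n)$ are large enough.

We construct such sequences by truncating a homogeneous coordinate ring, as in \cite{CFK}.

\begin{lemma}\label{lem: approx}
Let $\Gamma$ act on a smooth connected projective variety $Z$ and on a finite-dimensional algebra $A$ of finite global dimension. Let $\cC$ be the derived category of coherent $\cO_Z\otimes A$-modules, and let $L$ be an equivariant very ample line bundle. For every $d\ge1$, there is an equivariant functor $q:\D(2^I)\to\cC$, for some $\Gamma$-set $I$, such that:
\begin{enumerate}
\item the cone of $qq^R\to\id$ has kernel $\mathcal J[d+1]$ for a coherent sheaf of bimodules $\mathcal J$ on $Z\times Z$;
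\item the kernel of $q$ is an iterated extension of equivariant objects of the form $x\boxtimes(L^{-i}\otimes A)$.
\end{enumerate}
As $d\to\infty$, these functors form an approximating sequence.
\end{lemma}

\begin{proof}
Put $V_i=L^{-i}\otimes A$, and consider the noetherian graded algebra
\[
R=k\oplus\bigoplus_{j>0}H^0(L^j)\otimes A.
\]
Let $B_m$ be the linear category with objects $0,\dots,m$ and $B_m(i,j)=R_{i-j}$. Sending $i$ to $V_i$ defines $q_m:\Perf B_m\to\cC$. The kernel of $q_m^R$ is the truncation to degrees at most $m$ of $\bigoplus_{i\ge0}V_i^\vee$, a finitely generated sheaf of graded modules over $R$ and $\cO_Z\otimes A$.

Resolve this sheaf by finite sums of modules $V_b^\vee\otimes R(-a)$ with $a\ge0$. Sheafifying in the variable $R$ gives a resolution of the diagonal bimodule with terms $V_b^\vee\boxtimes V_a$. On the other hand, truncation turns $R(-a)$ into a representable $B_m$-module if $a\le m$, and into zero otherwise. So the kernel of $q_mq_m^R$ is the subcomplex of terms with $a\le m$. Take $m$ so large that this subcomplex contains all terms in degrees at least $-d-1$.

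Choose an equivariant semifree resolution of $B_m$ with the same objects, whose generators go from $i$ to $j<i$ and have nonpositive degrees. By adding whole free orbits of generators at each stage, we arrange that the generators of each degree span a finitely generated free $k[\Gamma]$-module. The standard resolution of the diagonal of a semifree category presents the kernel of $q_mq_m^R$ as a complex of sheaves. It has one summand in degree $0$ for each object, and one in degree $s-1$ for each generator of degree $s$.

Let $E$ be the dg subcategory generated by the generators of degree greater than $-d$. For the functor $\Perf E\to\cC$, the analogous complex is the stupid truncation to degrees at least $-d$. This gives (1) for that functor, and filtering its kernel by the objects of $E$ gives (2). By Proposition~\ref{prop: free}(2), there is an equivariant embedding $i:\Perf E\to\D(2^I)$. Precomposing with $i^L$ preserves (1) and (2), since $i^Li=\id$.

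Finally, for locally projective sheaves $x,y$, the cone of $\Hom(x,qq^Ry)\to\Hom(x,y)$ lies in degrees at most $2\dim Z-d-1$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop: first gluing}
Every standard category $\cD$ has an approximating sequence $q_n:\cB_n\to\cD$ such that each $\cB_n$ is a block and $\Gl(q_n)\in\fS$.
\end{proposition}

\begin{proof}
Write $\cD=\cC^H$ with $\cC=\D(Z)\otimes\D(2^I)$, and let $G$ be as in Lemma~\ref{lem: rigid}. The group $\Gamma=G\rtimes H$ acts on $\cC$. Let $A$ be the non-equivariant endomorphism algebra of $\Ind W$, for a projective generator $W$ of $\D(2^I)$. Then $\cC$ has the form in Lemma~\ref{lem: approx}, and the objects $L^{-i}\otimes A$ are free.

Let $c$ be the global dimension of the category of coherent bimodules on $Z\times Z$, and fix $d\ge c+2$. Lemma~\ref{lem: approx} gives $q:\cB\to\cC$ with free kernel $M\in(\cB^\opp\otimes\cC)^\Gamma$. For $g\in G$, we have $\Hom(gM,M)=\Hom(gqq^R,\id)$ non-equivariantly. By Lemma~\ref{lem: approx}(1),
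\begin{equation}\label{eq: window}
\Ext^i(gM,M)=\begin{cases}\Ext^i(g,\id_\cC)&\text{if }i<d,\\0&\text{if }i\ge2d.\end{cases}
\end{equation}

\emph{Step 1: lifting $M$ to an exceptional object.} The group $\Gamma'=\Gamma\times_H\Gamma$ acts factorwise on $\cB^\opp\otimes\cC$ and contains $\Gamma$ as its diagonal. Taking invariants first under $1\times G$ gives
\[
(\cB^\opp\otimes\cC)^{\Gamma'}=(\cB^\opp\otimes\cC^G)^\Gamma,
\]
and $\cB^\opp\otimes\cC^G$ is a $\Gamma$-block by Lemma~\ref{lem: rigid}. The object $N=\Ind_\Gamma^{\Gamma'}M$ is free, by transitivity of induction. By adjunction,
\[
\Ext^*(N,N)=\Ext^*(\Res N,M)=\Big(\bigoplus_{g\in G}\Ext^*(gM,M)\Big)^\Gamma=\Ext^*(M,M)^\Gamma\oplus J,
\]
where $J$ comes from the terms with $g\ne1$. By \eqref{eq: window}, \eqref{eq: HH} and the equality $\HH^*(\cC^G)=k$, the space $J$ lies in degrees at least $d$. Also $\Ext^{\ge2d}(N,N)=0$.

Proposition~\ref{prop: prescribe} now gives $\cB'$, $\lambda'$ and an object $\widetilde N\in\cW^{\Gamma'}$. Here $\cW=\cB^\opp\otimes\cC\otimes\cB'$, and $\Gamma'$ acts on $\cB'$ through its first factor. Put $e'=\lambda'^R(k)$. Then $\Hom(\Res\widetilde N,M\boxtimes e')=\End(N)$. Let $u$ correspond to the identity.

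Let $T=\Gamma'/\Gamma'\sqcup\Gamma'/\Gamma\sqcup\Gamma'/H$, ordered as a rooted tree in which each coset lies above its images in the earlier levels. An object of $(\cW\otimes\D(T))^{\Gamma'}$ consists of objects $w_0\in\cW^{\Gamma'}$, $w_1\in\cW^\Gamma$ and $w_2\in\cW^H$, with maps $\Res w_0\to w_1$ and $\Res w_1\to w_2$. Consider
\[
X=\big(\widetilde N\xrightarrow{\ u\ }M\boxtimes e'\xrightarrow{\ \id\ }M\boxtimes e'\big).
\]
By \eqref{eq: hom}, its endomorphism complex is $\End(\widetilde N)\times_{\End(N)}\End(M)^\Gamma$. The map
\[
(k\oplus\widetilde J)\oplus\Ext^*(M,M)^\Gamma\longrightarrow\Ext^*(M,M)^\Gamma\oplus J
\]
is surjective with one-dimensional kernel. So $X$ is exceptional in $(\cW\otimes\D(T))^{\Gamma'}$.

\emph{Step 2: passing to a block with trivial action.} Write $\cB^H=\Perf A'$, where $A'$ is the skew group algebra of $H$ and an incidence algebra. Apply Lemma~\ref{lem: approx} to $A'$, with $Z$ a point and the trivial group. This gives an approximating sequence of functors $r:\cB_0\to\cB^H$. Since $A'$ is an induced object, each $r$ has free kernel when viewed as an $H$-equivariant functor $\cB_0\to\cB$. So it is realized by an $H$-equivariant embedding $\widetilde r:\cB_0\to\cB\otimes\cB''$ and a localization $\lambda'':\cB''\to\D(k)$.

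Let $\Gamma'$ act on this new copy of $\cB$ and on $\cB''$ through $\Gamma'\to H$, and put
\[
\cT=(\cW\otimes\D(T)\otimes\cB\otimes\cB'')^{\Gamma'}\in\fS.
\]
Since $X$ is exceptional and the action on $\cB_0$ is trivial, $b\mapsto X\boxtimes\widetilde r(b)$ embeds $\cB_0$ in $\cT$. Define $\Pi:\cT\to\cC^H$ by taking the component $w_2$ and then applying $\lambda'$, $\lambda''$ and $\ev:\cB\otimes\cB^\opp\to\D(k)$. It is a composite of localizations, so $\Pi^R$ embeds $\cD$ in $\cT$. It sends $X\boxtimes\widetilde r(b)$ to $q(rb)$, so
\[
\Hom(X\boxtimes\widetilde r(b),\Pi^Rx)=\Hom(q^Hrb,x).
\]
By Lemma~\ref{lem: comma}, $\Gl(q^Hr)\in\fS$. Letting $d\to\infty$, and choosing $r$ far enough along its sequence for each $d$, gives an approximating sequence.
\end{proof}

A \newterm{frame} for $q:\cB\to\cD$ in a category $\cT$ is a pair of embeddings $i:\cB\to\cT$ and $j:\cD\to\cT$ with
\[
\Hom(jx,ib)=0,\qquad\Hom(ib,jx)\cong\Hom(qb,x)
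\]
as bimodules. Tensor products of frames are frames. In $\Gl(q)$, put
\[
j(x)=(0,x,0),\qquad i(b)=(b,0,0)[-1],\qquad i'(b)=(b,qb,\id).
\]
By \eqref{eq: hom}, the pair $(i,j)$ is a frame for $q$ in $\Gl(q)$, and $(i',j)$ is a frame for $q^\opp$ in $\Gl(q)^\opp$.

\begin{lemma}\label{lem: lift}
Let $q_n:\cB_n\to\cD$ be an approximating sequence from blocks, and let $M\in\cD$. For $n\gg0$ and any frame $(i,j)$ for $q_n$ in $\cT$, there are a block $\cB'$, an exceptional object $e\in\cB'$, and a triangle
\[
U\longrightarrow jM\boxtimes e\longrightarrow E
\]
in $\cT\otimes\cB'$, with $E$ exceptional and $U$ in the image of $i\otimes\id$.
\end{lemma}

\begin{proof}
Choose $d\ge2$ with $\Ext^{\ge d}(M,M)=0$, and put $N=q_n^RM$. Let $K_n$ be the cone of $q_nN\to M$ and $S$ the Serre functor of $\cD$. The lowest degree of $\Hom(K_n,M)=\Hom(S^{-1}M,K_n)^\vee$ tends to $+\infty$. Since $\End(N)=\Hom(q_nN,M)$, for $n\gg0$ we get
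\[
\Ext^*(N,N)=\Ext^*(M,M)\oplus J,\qquad J=\Ext^{\ge d}(N,N).
\]
Apply Proposition~\ref{prop: prescribe} with the trivial group, and put $U=(i\otimes\id)\widetilde N$ and $e=\lambda^R(k)$. Then $\Hom(U,jM\boxtimes e)=\End(N)$. Let $E$ be the cone of the map corresponding to the identity. There are no morphisms from $jM\boxtimes e$ to $U$, so
\[
\End(E)=\End(\widetilde N)\times_{\End(N)}\End(M)=k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm: gluing}
The class $\fS$ is closed under gluing. Thus a category belongs to $\fS$ if it has a semiorthogonal decomposition whose components do.
\end{theorem}

\begin{proof}
A functor between members of $\fS$ extends to the ambient standard categories, and the gluing along the extension contains the original one. So consider $\varphi:\cD_1\to\cD_3$ with $\cD_1$ and $\cD_3$ standard, and put $\cD_2=\cD_1^\opp$. Let $M\in\cD_2\otimes\cD_3$ be the kernel of $\varphi$, and let $M'=\ev^R(k)\in\cD_1\otimes\cD_2$. In $\cD_1\otimes\cD_2\otimes\cD_3$, we have
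\begin{equation}\label{eq: contract}
\Hom(a\boxtimes M,M'\boxtimes b)=\Hom(\varphi a,b).
\end{equation}

For $s=1,2,3$, take a sequence $(q_{s,n})$ for $\cD_s$ from Proposition~\ref{prop: first gluing}. Fix $n\gg0$ and let $\cT_s=\Gl(q_{s,n})\in\fS$, with its functors $i_s,i'_s,j_s$. Apply Lemma~\ref{lem: lift} to $M'$ with the frame $(i_1\otimes i_2,j_1\otimes j_2)$. Apply it also to $M$, in the opposite categories, with the frame $(i'_2\otimes i'_3,j_2\otimes j_3)$. We obtain blocks $\cB',\cB$ and triangles
\begin{align*}
U'\to(j_1\otimes j_2)M'\boxtimes e'\to E'&\quad\text{in }\cT_1\otimes\cT_2\otimes\cB',\\
E\to(j_2\otimes j_3)M\boxtimes e\to U&\quad\text{in }\cT_2\otimes\cT_3\otimes\cB,
\end{align*}
in which $e,e',E,E'$ are exceptional. Up to the order of the factors, the formulas
\[
\alpha(a)=j_1a\boxtimes e'\boxtimes E,\qquad\beta(b)=E'\boxtimes j_3b\boxtimes e
\]
therefore define embeddings of $\cD_1$ and $\cD_3$ in
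\[
\cT_1\otimes\cT_2\otimes\cT_3\otimes\cB\otimes\cB'\in\fS.
\]
We compute $\Hom(\alpha a,\beta b)$ with the two triangles. The object $U'$ contributes nothing, because $\Hom(j_1-,i_1-)=0$. The object $U$ contributes nothing, because $\Hom(i'_3-,j_3-)=0$. What remains is the left side of \eqref{eq: contract}, naturally in $a$ and $b$. By Lemma~\ref{lem: comma}, $\Gl(\varphi)\in\fS$.
\end{proof}

\section{Fano Orbifold Hosts}

In this section, we construct the hosts and apply the criterion. Following Kiem and Lee \cite{KL}, we pass to equivariant objects in a host on which a finite group acts. A curve need not have an invariant line bundle of odd degree, so we use stable pairs in place of the moduli space of vector bundles.

\begin{proposition}\label{prop: curve}
For every curve $C$ of genus $g\ge2$, there are a smooth Fano variety $Y_C$ and an embedding $\D(C)\to\D(Y_C)$, both functorial for isomorphisms of curves.
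\end{proposition}

\begin{proof}
Fix a power of $\omega_C$ of large degree $\delta$, depending only on $g$. We recall Thaddeus's results on the moduli spaces $M_j$ of stable rank two pairs with this determinant, for $0\le j\le w=\lfloor(\delta-1)/2\rfloor$ \cite[\S\S3, 5, 6]{Tha}. They are smooth and projective, and $M_1$ is the blow-up of $\PP^{\delta+g-2}$ along $C$. For $j\ge2$, the map $M_{j-1}\dashrightarrow M_j$ is a standard flip, flop or antiflip. It replaces a $\PP^{j-1}$-bundle over $\op{Sym}^jC$ by a $\PP^{\delta+g-2j-2}$-bundle. Both spaces map to a projective moduli space of semistable pairs, contracting exactly the fibers of these bundles.

Write $\cO(m,n)$ for $m+n$ times the hyperplane class minus $n$ times the exceptional divisor. For $0<j<w$, the ample cone of $M_j$ is bounded by $\cO(1,j-1)$ and $\cO(1,j)$. The anticanonical class is $\cO(3,\delta+g-4)$.

Let $i=\lfloor(\delta+g-1)/3\rfloor$, so that $2\le i<w$. For a standard flip or flop, pulling back and pushing forward through the common blow-up embeds the category of the side with the smaller fibers in that of the other side \cite{BO,BFR}. With the blow-up formula, this gives embeddings
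\[
\D(C)\to\D(M_1)\to\dots\to\D(M_i).
\]
If $3\nmid\delta+g-1$, then $M_i$ is Fano and we take $Y_C=M_i$.

Suppose that $\delta+g-1=3i$. Then $M_{i-1}\dashrightarrow M_i$ is a flop over a projective variety $\overline M$. The class $\Theta=-K_{M_i}=\cO(3,3i-3)$ is the pullback of an ample $\Q$-divisor on $\overline M$. The bundle $L=\cO(0,1)$ restricts to $\cO(1)$ on the fibers $\PP^{i-1}$ of the flopped locus $\Sigma\subset M_i$.

The bundle $Y_0=\PP(\cO\oplus L)$ over $M_i$ has disjoint sections $S_\pm$ with normal bundles $L^{\pm1}$. The normal bundle in $Y_0$ of the copy of $\Sigma$ in $S_-$ is $\cO(-1)^{\oplus(i+1)}$ on each fiber. Blow up this copy and contract the other ruling \cite{Art}. The result is a smooth proper algebraic space $Y_C$ over $\overline M$, in which $\Sigma$ is replaced by a $\PP^i$-bundle. As before, there are embeddings $\D(M_i)\to\D(Y_0)\to\D(Y_C)$.

The strict transforms of the sections are $S_+\cong M_i$ and $S_-\cong M_{i-1}$, and
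\[
-K_{Y_C}=\Theta+S_++S_-.
\]
This class restricts to the ample classes $\cO(3,3i-2)$ on $S_+$ and $\cO(3,3i-4)$ on $S_-$. A fiber of $Y_C\to\overline M$ is either a line meeting both sections or a union of two copies of $\PP^i$, each of which meets one section in a hyperplane. So on any positive-dimensional subvariety not contained in $S_+\cup S_-$, the class $-K_{Y_C}$ is represented by a nonzero effective $\Q$-divisor. By induction on dimension, it has positive degree on every subvariety. The Nakai--Moishezon criterion shows that $Y_C$ is a Fano variety.

All of the spaces and morphisms used are canonically attached to $C$, and all of the functors are pullbacks and pushforwards along these morphisms.
\end{proof}

\begin{theorem}\label{thm: main}
A smooth proper category over $\overline\Q$ has a product-quotient motive if and only if it belongs to $\fS$. Every such category has a Fano orbifold host.
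\end{theorem}

\begin{proof}
A standard category has a semiorthogonal decomposition with one component $\D([Z/H_x])$ for each $H$-orbit of an element $x\in2^I$, where $H_x$ is the stabilizer. So every member of $\fS$ has a product-quotient motive.

For the converse, by Proposition~\ref{prop: summand} and Theorem~\ref{thm: gluing}, it suffices to show that $\D([Z/H])\in\fS$ for every product-quotient stack, where $Z=\prod C_i$. Belyi's theorem \cite{Bel} gives a finite map $(\bigsqcup C_i)/H\to\PP^1$ that is branched only over $0,1,\infty$ and sends the branch points of the quotient map into $\{0,1,\infty\}$. Choose a Belyi curve $\widetilde C$ that dominates every $C_i$ over $\PP^1$, say $C_i=\widetilde C/K_i$.

Let $\widetilde H$ be the group of pairs consisting of an element of $H$ and a lift of it to an automorphism of $\bigsqcup_i\widetilde C$ over $\PP^1$. It is an extension of $H$ by $K=\prod K_i$. Since $\widetilde C^n/K=Z$, pullback embeds $\D([Z/H])$ in the standard category $\D([\widetilde C^n/\widetilde H])$.

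It remains to find a host for a standard category $(\D(Z)\otimes\D(2^I))^H$. Let $S$ be the blow-up of $\PP^2$ at a point, with exceptional curve $E$. The pair $(\cO_S,\cO_S(E))$ is exceptional with morphism complex $k$, so $\D([1])$ embeds in $\D(S)$. Hence $\D(2^I)$ embeds equivariantly in $\D(S^I)$. By Proposition~\ref{prop: curve}, $\D(Z)\otimes\D(2^I)$ embeds equivariantly in the derived category of the Fano variety
\[
Y=\prod_iY_{C_i}\times S^I\times\PP(k[H]^{\oplus2}).
\]
The last factor makes the action free outside codimension two. Taking equivariant objects shows that $[Y/H]$ is a host.
\end{proof}

\begin{corollary}\label{cor: examples}
The following smooth projective varieties and stacks over $\overline\Q$ have product-quotient motives, and hence Fano orbifold hosts:
\begin{enumerate}
\item the stacks $[A/H]$, for any action of a finite group $H$ on an abelian variety $A$;
\item all varieties of dimension at most three that are birational to a finite quotient of a projective space or of an abelian variety, or to the coarse space of a product-quotient stack;
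\item generalized Kummer varieties, and Hilbert schemes of points on the surfaces in \textup{(2)}.
\end{enumerate}
The varieties with product-quotient motives are closed under products, projective bundles, and blowing up one of them along another.
\end{corollary}

\begin{proof}
The last assertion follows from Theorem~\ref{thm: gluing} and the projective bundle and blow-up formulas.

For (1), write the action as $x\mapsto\rho(h)x+c(h)$. The quotient of $A(k)$ by its torsion is uniquely divisible, so after moving the origin the cocycle $c$ takes torsion values. Choose a surjection $f:J\to A$ from the Jacobian of a curve $C$ of genus $g\ge2$. Let $\mathbf J$ be the product of copies of $J$ indexed by $H$, with the permutation action. The surjection $(x_h)\mapsto\sum\rho(h)f(x_h)$ is equivariant for $\rho$. By Poincar\'e reducibility and averaging, it is the first component of an equivariant isogeny $\tau:\mathbf J\to A\times B$. Put
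\[
\widetilde H=\{(t,h)\in\mathbf J(k)\rtimes H:\tau(t)=(c(h),0)\}.
\]
Then $[\mathbf J/\widetilde H]=[A\times B/H]$, and $[A/H]$ is a retract of this stack. So it suffices to treat $[\mathbf J/\widetilde H]$.

Choose $n$ with $\widetilde H\subseteq\mathbf J[n]\rtimes H$, and let $\widetilde C\subset J$ be the preimage of $C\subset J$ under multiplication by $n$. Fix $m\ge2g-1$. The addition map $\widetilde C^m\to J$ is equivariant along the homomorphism $J[n]\wr S_m\to J[n]$. The quotient of $\widetilde C^m$ by the kernel of this homomorphism is the base change of $\op{Sym}^mC\to J$ along multiplication by $n$, which is a projective bundle over $J$.

Take one copy of this construction for each element of $H$, and let $\widehat H$ be the preimage of $\widetilde H$ in $(J[n]\wr S_m)^{|H|}\rtimes H$. The resulting map
\[
\pi:[\widetilde C^{\,m|H|}/\widehat H]\longrightarrow[\mathbf J/\widetilde H]
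\]
has $R\pi_*\cO=\cO$. Thus $\pi^*$ is an embedding in the category of a product-quotient stack.

For (2), let $X$ be birational to $W/H$, with $W$ of one of the three kinds. Then $\D([W/H])\in\fS$. In the case of a projective space, this holds because we may replace $H$ by a finite central extension acting linearly, and the quotient stack then has a full exceptional collection. Resolve $W\dashrightarrow X$ by equivariant blow-ups $W'\to W$ along smooth centers. The centers have dimension at most one, so their quotients by $H$ are disjoint unions of product-quotient stacks. The blow-up formula and Theorem~\ref{thm: gluing} give $\D([W'/H])\in\fS$. The morphism $W'/H\to X$ is birational and its source has rational singularities. So pullback embeds $\D(X)$ in $\D([W'/H])$.

For (3), we have $\D(S^{[n]})\cong\D([S^n/S_n])$ for a smooth projective surface $S$ \cite{BKR,Hai}. An embedding of $\D(S)$ in a standard category $\cD$ induces an embedding of this category in $(\cD^{\otimes n})^{S_n}$, which is again standard. The generalized Kummer variety of dimension $2n$ of an abelian surface $A$ is derived equivalent to $[\ker(A^{n+1}\to A)/S_{n+1}]$ (see \cite{Mea}), so (1) applies.
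\end{proof}

\begin{remark}
Embeddings are preserved by extension of the ground field. The results therefore hold for complex varieties when the varieties and the data in the hypotheses are defined over a number field. Algebraicity is used twice, in Proposition~\ref{prop: free} and in Belyi's theorem. We do not know whether it can be removed, or whether the hosts can be taken to be smooth Fano varieties.
\end{remark}

\begin{thebibliography}{KKLL}

\bibitem[Ara]{Ara} A. Aravena, \emph{Fano visitor problem for K3 surfaces}, arXiv:2410.06436.

\bibitem[Art]{Art} M. Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970).

\bibitem[BBF]{BBF} M. Bernardara, M. Bolognesi and D. Faenzi, \emph{Homological projective duality for determinantal varieties}, Adv. Math. \textbf{296} (2016).

\bibitem[Bel]{Bel} G. V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

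\bibitem[BFR]{BFR} P. Belmans, L. Fu and T. Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[BO]{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[BOR]{BOR} P. Belmans, S. Okawa and A. T. Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, preprint (2020).

\bibitem[CFK]{CFK} I. Ciocan-Fontanine and M. Kapranov, \emph{Derived Quot schemes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001).

\bibitem[Efi]{Efi} A. I. Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint (2023).

\bibitem[FK]{FK} A. Fonarev and A. Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. Lond. Math. Soc. \textbf{97} (2018).

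\bibitem[FKK]{FKK} D. Favero, D. Kaplan and T. L. Kelly, \emph{Kuznetsov categories for gauged linear sigma models}, preprint (2025).

\bibitem[GL]{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987.

\bibitem[GS]{GS} M. Gerstenhaber and S. D. Schack, \emph{Simplicial cohomology is Hochschild cohomology}, J. Pure Appl. Algebra \textbf{30} (1983).

\bibitem[Hai]{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[KKLL]{KKLL} Y.-H. Kiem, I.-K. Kim, H. Lee and K.-S. Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. \textbf{311} (2017).

\bibitem[KL]{KL} Y.-H. Kiem and K.-S. Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, arXiv:1504.07810.

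\bibitem[KuL]{KuL} A. Kuznetsov and V. A. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem[LM]{LM} K.-S. Lee and H.-B. Moon, \emph{Derived categories of symmetric products and moduli spaces of vector bundles on a curve}, arXiv:2309.15412.

\bibitem[Mea]{Mea} C. Meachan, \emph{Derived autoequivalences of generalised Kummer varieties}, Math. Res. Lett. \textbf{22} (2015).

\bibitem[Nar]{Nar} M. S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. \textbf{122} (2017).

\bibitem[Orl]{Orl} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016).

\bibitem[Per]{Per} A. Perry, \emph{Hochschild cohomology and group actions}, arXiv:1807.09268.

\bibitem[Tha]{Tha} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. \textbf{117} (1994).

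\bibitem[Tho]{Tho} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\bibitem[To\"e]{Toe} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\end{thebibliography}

\end{document}
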